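# Energetics and Nonlinear Stability of Vortices in Superfluid Droplets with a Free Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lowest energy of a large self-bound superfluid droplet is determined as a function of its angular momentum. The result is proved for zero-range density functionals, with no assumption about the shape of the droplet or the number and geometry of its vortices. For $N$ atoms, radius $R$ and angular momentum $\ell N\hbar$, the excitation energy is $(\pi\hbar^2\rho_bR/m)[\mathcal L(\ell)\ln(R/a)+O(\ln\ln(R/a))]$. Here $\rho_b$ is the bulk density, $a$ is an atomic length, and $\mathcal L$ is an explicit function. For $0<\ell<1$, the vorticity of every state near this minimum is close to that of one planar curved vortex of definite shape. This vortex is therefore stable against every process that conserves energy and angular momentum, as long as the products stay within a range much larger than $R$. In a very weak isotropic trap, the stability holds for all times.

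---

An isolated superfluid droplet can store angular momentum in surface waves (ripplons) or in quantized vortices. Bauer, Donnelly, and Vinen [1] found that an off-axis vortex in a spherical droplet bends into an arc that precesses without changing shape. Lehmann and Schmied [2] computed the energy and angular momentum of these arcs in a hollow core model. They examined ripplon emission, evaporation, and fission, found that for most vortices these channels cannot conserve both quantities, and proposed that such vortices are stable. Vortices have since been observed in large helium droplets, with lifetimes exceeding a few milliseconds [3,4].

The argument of Ref. [2] compares one family of vortices with a list of final states. It leaves open whether a nonplanar vortex, a set of rings, or a combination of these with a deformed surface has lower energy. Later density functional calculations allow the surface to move and reach $N=35\,000$ [5,6], but they too compare selected candidates, relaxed from an imprinted number of vortices. Rigorous results are available for bent vortices in trapped gases [7], for the isoperimetric stability of a free circular filament [8], and for the "isoflux" problem of superconductivity, whose solution in a ball is a diameter [9]. None of these treats a free surface. We know of no earlier determination of the global energy minimum of a vortex-carrying droplet at fixed angular momentum.

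In this paper, we find that minimum for large droplets. We first solve an isoperimetric problem for arbitrary vortex configurations in a ball. We then separate the vortex energy, of order $R\ln R$, from the much larger surface energy, of order $R^2$. The logarithmic cost of a vortex in a fixed container is known [10], and we use it in the quantitative form due to Román [11]. Together these steps give a lower bound that covers all decay channels at once, and a trial state attains it.

## I. Density Functional Model of the Droplet

We use units with $\hbar=m=\rho_b=1$, so that lengths are measured in $a=\rho_b^{-1/3}$. The radius is defined by $N=4\pi R^3/3$, and we write $\Lambda=\ln R$. A state is a complex field $\psi$ on $\mathbb R^3$, with amplitude $f=|\psi|$, current $\mathbf j=\mathrm{Im}\,\psi^*\nabla\psi$, and angular momentum $\mathbf L=\int\mathbf r\times\mathbf j$. After the bulk binding energy is subtracted, its energy is

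$$E[\psi]=\int\left(e+\tfrac12\nu^2r^2f^2\right),\qquad e=\tfrac12|\nabla\psi|^2+\tfrac12G(f)|\nabla f|^2+W(f).\tag{1}$$

The functions $G\ge0$ and $W$ are continuously differentiable. For some $c,C>0$, we assume

$$W(f)\ge c f^2(1-f)^2\quad(f\ge0),\qquad W(f)\le Cf^2(1-f)^2\quad(0\le f\le1).\tag{2}$$

This class includes the Stringari–Treiner functional for $^4$He [12], the cubic–quintic model, and the Lee–Huang–Yang model of quantum droplets [13]. It allows for ripplons, phonons, vortex cores, cavities, and free atoms.

The free droplet has $\nu=0$. We also allow an isotropic trap with $0\le\nu\le R^{-3/2}$. Below, $C$ denotes constants independent of $R$, $\nu$, and $\psi$, and $R$ is taken sufficiently large.

The surface tension is $\sigma=\int_0^1p(\tau)\,d\tau$, where $p=\sqrt{2(1+G)W}$. Appendices B and C show that the ground state energy is

$$E_0=E_*+O(R),\qquad E_*=4\pi\sigma R^2+\tfrac3{10}\nu^2NR^2 .\tag{3}$$

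A distant atom can carry any angular momentum at little cost, so some limit on impact parameters is unavoidable. We call a finite-energy state *admissible* if it contains $N$ atoms, its center of mass is at rest at the origin, and

$$I\equiv\int_{r>2R}r^2f^2\le R^5\Lambda^{-6}.\tag{4}$$

Section IV shows that the power $R^5$ is optimal, and that a very weak trap enforces Eq. (4) automatically. The yrast energy $E_{\rm yr}(L)$ is the infimum of $E$ over admissible states with $L_z=L$.

## II. Curved Vortex Line Solutions

We scale the droplet to the open unit ball $B$. A *vortex configuration* $\Gamma$ is a finite or countable collection of oriented curves, each closed or ending on the sphere, with finite total length $|\Gamma|$. Precisely, it is an integer-multiplicity rectifiable 1-current without boundary in $B$. We use two standard facts [14].

1. A sequence of bounded length has a weakly convergent subsequence, and length is lower semicontinuous.
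2. Every configuration is a sum of simple arcs and loops in $B$ whose lengths add.

The field $\mathbf A_0(\mathbf s)=\frac34(1-|\mathbf s|^2)\hat{\mathbf z}$ vanishes on the sphere and has curl $\frac32\hat{\mathbf z}\times\mathbf s$. Integration by parts shows that a uniform ball of fluid with circulation $2\pi$ around $R\Gamma$ has angular momentum per atom

$$\ell(\Gamma)=\int_\Gamma\mathbf A_0\cdot d\mathbf s .\tag{5}$$

The upward vertical diameter has $\ell=1$ and length 2.

The arcs of Ref. [1] lie in the $xz$ plane and have curvature $\omega x$. Let $\theta$ be the angle between the tangent and the $z$ axis. For each end angle $0<\alpha<\pi/2$, the arc is

$$x(\theta)=\sqrt{\sin^2\alpha-\frac2\omega(\cos\theta-\cos\alpha)},\qquad z(\theta)=\int_0^\theta\frac{\cos\vartheta\,d\vartheta}{\omega x(\vartheta)},\qquad|\theta|\le\alpha .\tag{6}$$

The parameter $\omega$ is fixed by $z(\alpha)=\cos\alpha$, which makes the arc meet the sphere at right angles. Its length and angular momentum are

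$$\lambda=2\int_0^\alpha\frac{d\theta}{\omega x(\theta)},\qquad \ell=\cos\alpha-\frac{2-\lambda}{2\omega}.\tag{7}$$

**Theorem 1.**

(i) *Along the family (6), $\ell$ decreases strictly from 1 to 0. The resulting function $\lambda(\ell)$ is strictly concave, with $\lambda(0)=0$, $\lambda(1)=2$, and $d\lambda/d\ell=2\omega/3$. As $\ell\to0$, $\lambda\sim\sqrt{4\pi\ell/3}$. As $\ell\to1$, $\omega\to k^2\approx1.439$, where $k\tanh k=1$.*

(ii) *Define*
$$\mathcal L(\ell)=2\lfloor\ell\rfloor+\lambda(\ell-\lfloor\ell\rfloor).\tag{8}$$
*Every vortex configuration satisfies*
$$|\Gamma|\ge\mathcal L(|\ell(\Gamma)|).\tag{9}$$
*For $\ell(\Gamma)=\ell\ge0$, equality holds exactly when $\Gamma$ consists of $\lfloor\ell\rfloor$ copies of the upward diameter and, if $\ell$ is not an integer, one arc (6) carrying the remainder. The arc may be rotated through any angle about the $z$ axis.*

The proof is given in Appendix A. We denote the set of these minimizers by $\mathcal M_\ell$. Applying Eq. (9) to the sum of two minimizers gives

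$$0\le\mathcal L(\ell+\delta)-\mathcal L(\ell)\le\mathcal L(\delta)\le C\sqrt\delta\qquad(0\le\delta\le1).\tag{10}$$

Because $\lambda$ is strictly concave, a curved vortex never minimizes the line energy in a rotating frame. It is selected only when angular momentum is conserved, which is why results at fixed rotation rate or applied field do not yield it.

## III. Energy of a Droplet with Vortices

To compare a general state with a set of lines, we test its vorticity against vector fields $\mathbf A$ that vanish on the unit sphere:

$$\langle\psi,\mathbf A\rangle=\frac1{2\pi R^2}\int_{r<R}\mathbf j(\mathbf r)\cdot(\nabla\times\mathbf A)(\mathbf r/R)\,d^3r,$$

$$d(\psi,\Gamma)=\sup_{\|\mathbf A\|_{C^2}\le1}\left|\langle\psi,\mathbf A\rangle-\int_\Gamma\mathbf A\cdot d\mathbf s\right| .\tag{11}$$

The distance $d$ vanishes for the ideal flow around $R\Gamma$.

**Proposition 2.** *Let $\psi$ be admissible, with $\Delta\equiv E[\psi]-E_*\le R\Lambda^2$. Then there is a vortex configuration $\Gamma$ such that*

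$$d(\psi,\Gamma)\le C\Lambda^{-2},\qquad |L_z/N-\ell(\Gamma)|\le C\Lambda^{-2},\tag{12}$$

$$\Delta\ge\pi R\,|\Gamma|\,(\Lambda-C\ln\Lambda)-CR .\tag{13}$$

The proof is given in Appendix B. Equation (12) says that at these energies the vortices carry essentially all of the angular momentum. Equation (13) says that no adjustment of the surface or the density can reduce their leading cost per unit length.

**Theorem 3.** *Uniformly for $\ell\ge0$ in any bounded interval and for $0\le\nu\le R^{-3/2}$,*

$$E_{\rm yr}(\ell N)-E_0=\pi R\left[\mathcal L(\ell)\,\Lambda+O(\ln\Lambda)\right].\tag{14}$$

*Proof.* Consider an admissible state with $L_z=\ell N$. If $\Delta>R\Lambda^2$, it already satisfies the lower bound. Otherwise, Eqs. (9), (10), and (12) give $|\Gamma|\ge\mathcal L(\ell)-C/\Lambda$, and the lower bound follows from Eqs. (13) and (3). Appendix C constructs a state that gives the upper bound. ∎

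In ordinary units, Eq. (14) is the formula in the abstract. At $\ell=1$, its leading term agrees with the straight vortex energy of Ref. [2].

Reference [2] also asked whether the precession frequency $\Omega$ equals $dE/dL$. In the local induction approximation with constant logarithm $\Lambda$, the arc (6) precesses at $\Omega=\omega\Lambda/2R^2$. By Theorem 1, this is exactly the slope of the leading term of Eq. (14). It tends to the finite value $k^2\Lambda/2R^2$ as the vortex approaches the axis. The smaller discrepancy found in Ref. [2] at finite $N$ lies beyond our accuracy.

## IV. Stability Analysis of Vortex States

**Theorem 4.** *For every $\ell>0$ and $\delta>0$, there are $\eta>0$ and $N_0$ with the following property. If $N\ge N_0$ and an admissible state satisfies*

$$|L_z/N-\ell|\le\eta,\qquad E-E_0\le\pi R\Lambda\,[\mathcal L(\ell)+\eta],\tag{15}$$

*then $d(\psi,\Gamma)<\delta$ for some $\Gamma\in\mathcal M_\ell$.*

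*Proof.* Otherwise there are counterexamples with $N\to\infty$ and $\eta\to0$. Proposition 2 gives configurations $\Gamma_n$ with $\ell(\Gamma_n)\to\ell$ and $\limsup|\Gamma_n|\le\mathcal L(\ell)$. A subsequence converges to a configuration with angular momentum $\ell$ and length at most $\mathcal L(\ell)$. By Theorem 1, this limit belongs to $\mathcal M_\ell$. The test fields in Eq. (11) are uniformly bounded and equicontinuous, so the convergence is uniform over them. Together with Eq. (12), this is a contradiction. ∎

Theorem 3 shows that states satisfying Eq. (15) exist for all large $N$. Now consider a solution of $i\partial_t\psi=\delta E/\delta\psi^*$ that is regular enough to obey the usual conservation laws. Then $N$, $E$, and $\mathbf L$ are constant, and a center of mass at rest at the origin stays there. If Eq. (15) holds initially, the vorticity therefore stays close to $\mathcal M_\ell$ whenever Eq. (4) holds.

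Even a much hotter droplet cannot expel its vortices. For any $\Delta\le R\Lambda^2$, Eqs. (9), (10), and (12) require a total line length of at least $\mathcal L(\ell)-C/\Lambda$. It remains to examine Eq. (4) at these energies.

*Free droplet.* Suppose that all of the fluid lies within $R^{6/5}$ of the center of mass. Equation (B4) below, which does not use Eq. (4), shows that all but $CR^{5/2}\Lambda$ atoms lie in a ball of radius $R$. The center of mass condition puts the center of that ball within $CR^{7/10}\Lambda$ of the origin. Hence $I\le CR^{49/10}\Lambda$, and Eq. (4) holds. This excludes vortex decay by any combination of ripplon and phonon emission, reconnection, evaporation, and multiple fission within that range. Reference [2] considered impact parameters up to $R$.

The power $R^5$ in Eq. (4) cannot be raised. Take a vortex-free droplet, and place a cloud of $R$ atoms at distance $R^2$, moving tangentially with speed of order one. In the center of mass frame, this state has $L_z$ of order $N$ and $I$ of order $R^5$. Its excitation energy is only $O(R)$.

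*Trapped droplet.* If $R^{-2}\Lambda^5\le\nu\le R^{-3/2}$, Eq. (B3) gives $I\le CR^5\Lambda^{-8}$. Equation (4) is then a consequence of energy conservation, and the vortex is stable for as long as the solution exists. The trap frequency needs to exceed the precession frequency only by a power of $\ln R$.

These results concern pure droplets described by zero-range functionals. Finite-range functionals and dopants are not covered. The relative error in Eq. (14) decreases slowly and its constant has not been estimated, so numerical work is still needed at $N\sim10^4$. For $\ell>1$, the small separation between the lines near the axis is not resolved. Nor is the limit of very short vortices at the surface, where Ref. [2] finds that ripplon emission becomes possible. Locating that threshold rigorously would require control of the energy below order $R$.

## Appendix A: Vortex Shape Calculation

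### 1. Optimal curves

Fix $l>0$. By compactness, some configuration maximizes $\ell$ among those of length at most $l$. Arbitrarily short half-rings at the equator have positive $\ell$, so the maximizer has length exactly $l$.

Each simple component $\gamma$ of the maximizer is *optimal*, meaning that it maximizes $\ell$ among all configurations of length at most $|\gamma|$. If it were not, we could exchange it for a better one. In particular, $\ell(\gamma)>0$.

Parametrize an optimal curve by arc length $t$. Under a displacement $\boldsymbol\xi$ that keeps its ends on the sphere,

$$\delta|\gamma|=\int\mathbf s'\cdot\boldsymbol\xi'\,dt,\qquad\delta\ell=\tfrac32\int\boldsymbol\xi\cdot[\mathbf s'\times(\hat{\mathbf z}\times\mathbf s)]\,dt .\tag{A1}$$

The multiplier rule gives $\mu_1\delta|\gamma|=\mu_2\delta\ell$, with $\mu_1,\mu_2\ge0$ not both zero. If $\mu_1=0$, the curve is the vertical diameter or runs along a horizontal circle, and the latter has $\ell=0$. If $\mu_2=0$, it is a diameter, and optimality makes it vertical. In all other cases it is smooth and satisfies

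$$\mathbf s''=\omega\,[z'\mathbf s-(\mathbf s\cdot\mathbf s')\hat{\mathbf z}],\qquad\omega>0,\tag{A2}$$

with $\mathbf s'$ radial at its ends.

A closed loop cannot be optimal. A vertical translation changes neither its length nor its $\ell$, so we may move it until it first touches the sphere. It then consists of optimal arcs that meet the sphere tangentially, which contradicts the end condition.

At the start of an arc, $\mathbf s$ and $\mathbf s'$ lie in a plane containing the $z$ axis. By uniqueness for Eq. (A2), the whole arc lies in this plane, which we take to be the $xz$ plane. Then $x''=\omega z'x$, and $x'=\pm x$ at the ends.

If $x$ and $x'$ vanish together, the arc is the vertical diameter. If $x$ has a simple zero, replacing $x$ by $|x|$ produces an optimal curve with a corner, which is impossible. We may therefore assume $x>0$ throughout.

### 2. Classification

Write $(x',z')=(\sin\theta,\cos\theta)$. Then $\theta'=\omega x>0$, and $\cos\theta+\omega x^2/2$ is constant. At the initial and final points,

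$$(\sin\theta_\mp,\cos\theta_\mp)=\mp(x_\mp,z_\mp).$$

Equating the constant at the two ends gives

$$(z_++z_-)\,[2-\omega(z_+-z_-)]=0 .$$

On the other hand, integrating $(\sin\theta/x)'=\omega\cos\theta-\sin^2\theta/x^2$ gives

$$\omega(z_+-z_-)=2+\int\frac{\sin^2\theta}{x^2}\,dt>2 .\tag{A3}$$

Thus $z_+=-z_->0$. It follows that $\theta$ runs from $-\alpha$ to $\alpha+2\pi n$, where $0<\alpha<\pi/2$, $n\ge0$, and

$$\omega\cos\alpha>1 .\tag{A4}$$

Suppose $n\ge1$, and regard $x$ and $z$ as functions of $\theta$. Since $x$ increases on $(0,\pi)$ and $dz/d\theta=\cos\theta/\omega x$, we have $z(0)<z(\pi)<z(\pi/2)$. Hence $z(\theta_*)=z(\pi)$ for some $\theta_*\in(0,\pi/2)$. The curve is symmetric about the line $z=z(\pi)$, so the points $\theta_*$ and $2\pi-\theta_*$ coincide. This is impossible for a simple arc. Thus $n=0$, and the arc has the form (6).

For fixed $\alpha$, Eq. (6) requires $\omega>\sec^2(\alpha/2)$. On this range, $\omega x(\theta)$ has a positive derivative with respect to $\omega$. The integral $z(\alpha)$ therefore decreases strictly, from $\infty$ to 0. The end condition thus determines a unique smooth function $\omega(\alpha)$. The arc stays inside the ball because $x$ and $|z|$ increase with $|\theta|$.

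Integrating $(\mathbf s\cdot\mathbf s')'=1+\omega(x^2z'-xx'z)$ along the arc, and evaluating Eq. (5), gives

$$2-\lambda=\omega\left(\tfrac32\int x^2dz-\cos\alpha\sin^2\alpha\right),\qquad \tfrac32\int x^2dz=3\cos\alpha-\cos^3\alpha-2\ell .$$

Eliminating the integral yields Eq. (7).

### 3. Monotonicity

Let a dot denote $d/d\alpha$. Let $g(t)$ be the rate of displacement of the arc along its normal $(\cos\theta,-\sin\theta)$. It is even on $[-t_1,t_1]$, where $t_1=\lambda/2$. The upper end is at $(\sin\alpha,\cos\alpha)$ and has $\theta=\alpha$, so $g(t_1)=g'(t_1)=1$.

Linearizing the curvature equation $\chi=\omega x$ gives

$$Jg\equiv g''+(\chi^2-\omega\cos\theta)\,g=\dot\omega x .\tag{A5}$$

Direct differentiation shows that

$$J\cos\theta=-\omega,\qquad J\sin\theta=0,\qquad Jx=\chi^2x .$$

We claim that $g>0$. Suppose first that $\dot\omega\le0$. Then $u=g/\cos\theta$ is positive at both ends and satisfies

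$$(\cos^2\theta\,u')'-\omega\cos\theta\,u\le0 .$$

The strong maximum principle gives $u>0$.

Suppose instead that $\dot\omega>0$, and set $w=g'\sin\theta-g\chi\cos\theta$. Then $w'=\dot\omega x\sin\theta\ge0$ on $[0,t_1]$. By Eq. (A4), $w(t_1)=\sin\alpha\,(1-\omega\cos\alpha)<0$, so $w<0$ on this whole interval. Hence $g(0)>0$, and $g/\sin\theta$ decreases to a positive final value. This proves the claim in both cases.

Now multiply Eq. (A5) by $x$ and integrate by parts. The boundary terms vanish, leaving

$$\dot\omega\int x^2dt=\int\chi^2xg\,dt>0 .$$

Equation (A1) gives

$$\dot\ell=-\tfrac32\int xg\,dt<0,\qquad\dot\lambda=-\omega\int xg\,dt .$$

Thus $d\lambda/d\ell=2\omega/3$, and this slope decreases strictly with $\ell$.

As $\alpha\to0$, the arc tends to the diameter. The equation $x''=\omega x\cos\theta$ then gives $x/x(0)\to\cosh kt$, where $k^2=\lim\omega$. The end condition $x'=x$ becomes $k\tanh k=1$.

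As $\alpha\to\pi/2$, Eq. (A4) forces $\omega\to\infty$, so $x\to1$ uniformly. Equations (7) and (A3) then give $\lambda\sim\pi/\omega$ and $\ell\sim3\pi/4\omega^2$. This proves part (i) of Theorem 1.

### 4. Combining the components

The maximizer of length $l$ is a sum of upward diameters and arcs (6). Suppose it contains two arcs, with $0<\ell_1\le\ell_2<1$. Transferring a little angular momentum from the first to the second shortens their total length, by strict concavity. The spare length can then be used to increase $\ell$, which is a contradiction.

There is therefore at most one arc, and $l=\mathcal L(\ell)$. Since $\mathcal L$ is continuous and strictly increasing, part (ii) follows. Negative $\ell$ is handled by reversing the orientation. ∎

## Appendix B: Separation of Surface and Vortex Energies

The first step uses the level-set method of Modica [15]. For refined versions with real fields, see Ref. [16]. The second step adapts a truncation argument that is standard for isoperimetric sets [17]. Throughout, $B_r$ is the ball of radius $r$ about the origin and $\Delta\le R\Lambda^2$. In particular, $\int W\le CR^2$.

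### 1. Surface energy and shape

Define

$$K=\int\frac{|\mathbf j|^2}{2f^2},\qquad Y=\int_{f>1}W,\qquad \Phi=\int_0^{\min(f,1)}p(\tau)\,d\tau,\qquad\tilde e=e-\tfrac12W\mathbf 1_{f>1}.$$

Then $\tilde e\ge|\nabla\Phi|+|\mathbf j|^2/2f^2$, and also $\tilde e\ge\frac12|\nabla\psi|^2+\frac12W$.

Let $D_\tau=\{f>\tau\}$ have volume $V(\tau)$ and surface area $P(\tau)$. Let $S(V)=(36\pi V^2)^{1/3}$ be the area of a sphere of volume $V$. The coarea formula and the isoperimetric inequality give

$$\int|\nabla\Phi|=\int_0^1pP\,d\tau\ge\mathcal S\equiv\int_0^1p\,S(V)\,d\tau .$$

By Eq. (2) and the Cauchy–Schwarz inequality,

$$Z\equiv\int(f^2-1)_+\le C(NY)^{1/2},\qquad N-V(\tfrac12)\le CR^2+Z .$$

Where $f>\frac12$ we have $\sigma-\Phi\le CW$. Hence

$$\int_{1/2}^1p(\tau)\,[V(\tfrac12)-V(\tau)]\,d\tau=\int_{f>1/2}(\sigma-\Phi)\le CR^2 .$$

Since $S(V)\ge4\pi R^2\min(1,V/N)$, these estimates imply

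$$\mathcal S\ge4\pi\sigma R^2-CR-C(RY)^{1/2}.\tag{B1}$$

For the trap energy,

$$\int r^2f^2-\tfrac35NR^2=\int(r^2-R^2)(f^2-\mathbf 1_{B_R})\ge\tfrac34I-R^2Z .\tag{B2}$$

We now use $\nu^2\le R^{-3}$ and $C(RY)^{1/2}\le Y/2+C'R$. The term $Y/2$ is the part of the energy left out of $\tilde e$. We obtain

$$K+\int_0^1p\,[P-S(V)]\,d\tau+\tfrac38\nu^2I\;\le\;\int\tilde e-\mathcal S+\tfrac38\nu^2I\;\le\;\Delta_1,\tag{B3}$$

where $\Delta_1=\Delta+CR\le CR\Lambda^2$. All terms on the left are nonnegative. In particular, $E_0\ge E_*-CR$.

By Eq. (B3), some $\tau\in(\frac12,\frac34)$ has $P-S(V)\le CR\Lambda^2$. For this level, Eq. (2) and the Cauchy–Schwarz inequality give $\int|f^2-\mathbf 1_{D_\tau}|\le CR^{5/2}$.

The quantitative isoperimetric inequality [17] states that a set of volume $V$ and area $P$ differs from some ball of equal volume by a volume at most $CV(P/S(V)-1)^{1/2}$. Therefore, for some center $\mathbf c$,

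$$\int|f^2-\mathbf 1_{B_R+\mathbf c}|\le CR^{5/2}\Lambda .\tag{B4}$$

So far we have used only the atom number and the energy. Equation (4) now gives $|\mathbf c|\le3R$. The center of mass condition reads $N\mathbf c=\int\mathbf r\,(\mathbf 1_{B_R+\mathbf c}-f^2)$. Splitting this integral at $r=4R$ improves the bound to $|\mathbf c|\le CR\Lambda^{-6}$. We set $R_1=R-|\mathbf c|$.

### 2. Energy in the interior

Define

$$\mathcal E(r)=\int_{B_r}\tilde e,\qquad M(r)=\int_{B_r}(\sigma-\Phi).$$

Replace $\Phi$ by $\sigma$ inside $B_r$. This enlarges every superlevel set, so for almost every $r$,

$$\int_{\mathbb R^3\setminus B_r}|\nabla\Phi|+M'(r)\ge\mathcal S .$$

Together with Eq. (B3), this gives

$$\mathcal E(r)\le\Delta_1+M'(r).\tag{B5}$$

For $R/2\le r\le R_1$ and $\tau\le\frac34$, Eq. (B4) shows that $B_r\setminus D_\tau$ occupies less than half of $B_r$. The relative isoperimetric inequality in $B_r$, integrated over $\frac12<\tau<\frac34$, then gives

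$$|B_r\setminus D_{1/2}|\le C\mathcal E(r)^{3/2}.\tag{B6}$$

Thus $M\le C(\mathcal E+\mathcal E^{3/2})$. By Eq. (B5), there is a constant $C_1$ such that

$$M^{2/3}\le C_1(R\Lambda^2+M').$$

Wherever $M^{2/3}\ge2C_1R\Lambda^2$, this implies $(M^{1/3})'\ge1/(6C_1)$. But $M$ is nondecreasing, and Eq. (B4) gives $M(R_1)^{1/3}\le CR^{5/6}\Lambda^{1/3}$. Since $6/7>5/6$, it follows that

$$M(R_1-R^{6/7})\le C(R\Lambda^2)^{3/2}.$$

Averaging $M'$ over $[R_1-2R^{6/7},R_1-R^{6/7}]$, we find a radius $r_*$ with $M'(r_*)\le R$. At this radius,

$$\mathcal E_*\equiv\mathcal E(r_*)\le\Delta+CR,\qquad R-r_*\le CR\Lambda^{-6}.\tag{B7}$$

The whole surface energy has thus been paid outside $B_{r_*}$.

### 3. Filling the cavities

The interior may still contain cavities. These have no volume cost because $W(0)=0$, so the known vortex bounds do not yet apply. We fill them at negligible cost.

Let $b$ be a Lipschitz function of $f$ with values in $[0,1]$, equal to 1 for $f\le\frac14$ and to 0 for $f\ge\frac12$. Then

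$$\int_{B_{r_*}}|\nabla b|\le C\mathcal E_*,\qquad(1-|\psi+b|)^2\le CW(f).$$

Let $b_h$ be $b$ mollified over the length $h=\Lambda^6$. On $B_{r_0}$, with $r_0=r_*-h$, we have $|\nabla b_h|\le C/h$. Hence, using Eq. (B6) for the last bound,

$$\|\nabla b_h\|_2^2\le C\mathcal E_*/h,\qquad\|b_h-b\|_2^2\le Ch\,\mathcal E_*,\qquad\|b_h\|_2^2\le C\mathcal E_*^{3/2}.$$

Set $w_0=\psi+b_h$ and $w=w_0/\max(1,|w_0|)$. The truncation does not increase the gradient, and $\|1-|w_0|\|_2^2\le Ch\mathcal E_*$. Therefore

$$\int_{B_{r_0}}\left[\tfrac12|\nabla w|^2+\frac{(1-|w|^2)^2}{4h^2}\right]\le(1+Ch^{-1/2})\,\mathcal E_*\le\Delta+CR .\tag{B8}$$

The current changes only slightly:

$$\|\mathbf j[w]-\mathbf j\|_1\le\|b_h\|_2\|\nabla\psi\|_2+\|\psi\|_2\|\nabla b_h\|_2+2\|(|w_0|-1)_+\|_2\|\nabla w_0\|_2\le CR^2\Lambda^{-2}.\tag{B9}$$

### 4. Vortex energy

We use Theorem 1.1 of Ref. [11], with zero vector potential and with its parameters $m=n=2$, $\gamma=1$. The current $\nu_\varepsilon$ constructed there is $2\pi\Gamma$ in our notation.

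> Suppose that $u\in H^1(B;\mathbb C)$ satisfies
> $$F_\varepsilon(u)\equiv\int_B\left[\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\varepsilon^2}\right]\le C|\ln\varepsilon|^2 .$$
> For small $\varepsilon$, there is a vortex configuration $\Gamma$ such that
> $$F_\varepsilon(u)\ge\pi|\Gamma|\,\big(|\ln\varepsilon|-C\ln|\ln\varepsilon|\big)-C,$$
> and, for every Lipschitz field $\mathbf A$ vanishing on the sphere,
> $$\left|\frac1{2\pi}\int_B\mathbf j[u]\cdot\nabla\times\mathbf A-\int_\Gamma\mathbf A\cdot d\mathbf s\right|\le C|\ln\varepsilon|^{-4}\|\mathbf A\|_{C^{0,1}} .$$

Apply this to $u(\mathbf s)=w(r_0\mathbf s)$ with $\varepsilon=h/r_0$. The left side of Eq. (B8) equals $r_0F_\varepsilon(u)$. Since $|\ln\varepsilon|=\Lambda-6\ln\Lambda+o(1)$ and $r_0/R=1-O(\Lambda^{-6})$, Eq. (13) follows.

By Eq. (B4), at most $CR^3\Lambda^{-6}$ atoms lie outside $B_{r_0}$. The Cauchy–Schwarz inequality, Eq. (4), and $K\le CR\Lambda^2$ then give

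$$\int|\mathbf j|\le CR^2\Lambda,\qquad\int_{r>r_0}r\,|\mathbf j|\le CR^3\Lambda^{-2}.\tag{B10}$$

In the vorticity estimate above, we may now replace $\mathbf j[w]$ by $\mathbf j$ using Eq. (B9), and $r_0$ by $R$ using Eq. (B10). Each replacement costs at most $C\Lambda^{-2}\|\mathbf A\|_{C^2}$. This proves the first part of Eq. (12).

Finally, $N\langle\psi,\mathbf A_0\rangle$ is the angular momentum inside $B_R$, and Eq. (B10) bounds the remainder. This proves the second part of Eq. (12), and with it Proposition 2. ∎

## Appendix C: Trial States

Let $q$ be the flat surface profile, defined by $\sqrt{1+G(q)}\,q'=-\sqrt{2W(q)}$ and $q(0)=\frac12$. By Eq. (2), it approaches 1 and 0 exponentially. We cut it off so that these values are reached at distance $\Lambda^2$. For any $R_*=R+O(1)$, the field $q(r-R_*)$ has energy $E_*+O(R)$. Choosing $R_*$ to give $N$ atoms completes the proof of Eq. (3).

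Write $\ell+\Lambda^{-2}=n+\beta$, with $n$ an integer and $0\le\beta<1$. Take the following curves in the $xz$ plane:

- the $n$ upward vertical lines $x=-iR\Lambda^{-2}$, for $i=1,\dots,n$;
- if $\beta>0$, the arc (6) with angular momentum $\beta$, scaled by $R$ and continued outward along its two radial tangents.

These curves are separated by at least $R\Lambda^{-2}$. Let $d_i(x,z)$ be the signed distance to the $i$th curve, positive on the side of larger $x$, and let $\zeta_i=d_i+\mathrm i\,y$. Then $|\zeta_i|$ is the distance to that curve in space, and $|\nabla\arg\zeta_i|=1/|\zeta_i|$ almost everywhere. We set

$$\psi=q(r-R_*)\prod_i\frac{\zeta_i}{\max(1,|\zeta_i|)},\tag{C1}$$

again choosing $R_*=R+O(1)$ to give $N$ atoms.

The cores $|\zeta_i|<1$ have total volume $O(R)$ within the droplet, and the energy density is bounded there. For points of $B_{R+2\Lambda^2}$, the nearest point of the $i$th curve lies on a segment of it of length $l_i$, where

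$$\sum_il_i\le R\,\mathcal L(\ell+\Lambda^{-2})+C\Lambda^2 .$$

The set of points within distance $t$ of a curve of length $l_i$ has volume at most $\pi t^2l_i+\frac43\pi t^3$ [18]. Integrating this bound over $1<t<3R$ gives, outside the cores and inside $B_{R+2\Lambda^2}$,

$$\frac12\int\frac1{|\zeta_i|^2}\le\pi l_i\Lambda+CR,\qquad\int\frac1{|\zeta_i||\zeta_j|}\le CR\ln\Lambda\quad(i\ne j).$$

The second bound uses the fact that the larger of the two distances is at least $R\Lambda^{-2}/2$. With Eq. (10), we obtain

$$E[\psi]\le E_*+\pi R\Lambda\,\mathcal L(\ell)+CR\ln\Lambda .\tag{C2}$$

A vertical chord at scaled distance $x$ from the axis has $\ell=(1-x^2)^{3/2}$. The ideal flow in $B_R$ therefore has angular momentum $N[\ell+\Lambda^{-2}-O(\Lambda^{-4})]$. The surface layer and the cores change this by $O(R^{5/2}\Lambda^{3/2})$, by the Cauchy–Schwarz inequality.

The center of mass of the state (C1) is displaced by $O(1/R)$, and its momentum is $O(R^2\Lambda^{1/2})$. Passing to the center of mass frame does not raise the energy, and it changes $\mathbf L$ by $O(R\Lambda^{1/2})$. The resulting state has $I=0$ and $L_z\ge\ell N$. A rigid rotation then gives $L_z=\ell N$ exactly, at the same energy. Equation (C2) is thus the upper bound required in Theorem 3. ∎
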